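# Ordering the fixed points of cyclic quiver varieties using symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** The torus fixed points of a Nakajima variety of affine type $A$ are ordered by the closure relations between their attracting sets. Gordon proposed this order as the one governing category $\mathcal O$ for the rational Cherednik algebras of $G(\ell,1,n)$. We determine it for all these varieties, Gieseker spaces included: it is generated by moving one rim hook. For integer charges, the induced order on families is the dominance order on symbols, in every level. We also show that Gordon's order is exactly the order generated by the non-zero decomposition numbers along a ray of Cherednik parameters.

## 1. Introduction

Let a one-parameter group act on a quiver variety with finitely many fixed points. The closures of the attracting sets define a partial order on these points, as Schubert varieties define the Bruhat order. For the Hilbert scheme of points in the plane one obtains the dominance order on partitions [N2]. Gordon [Go] studied this *geometric order* for the varieties attached to $G(\ell,1,n)$, whose fixed points are the $\ell$-partitions of $n$. He related it to the $c$-function and the $\mathbf a$-function, and hoped that category $\mathcal O$ of the rational Cherednik algebra would be a highest weight category for it [Go, §1.9, §10]. Liboz [Li] extended the order to the singular varieties, whose fixed points are the Calogero–Moser families.

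To our knowledge, the order itself has not been determined. It is known to imply a dominance order on partitions with a fixed $\ell$-core [Go, Pr]. For Gieseker spaces, Korb [Ko] gave combinatorial approximations to it. Dunkl and Griffeth [DG] answered Gordon's question on category $\mathcal O$ for an order which compares shifted contents box by box. We shall see that this comparison has in general more relations than the geometric order. The closest exact result is due to Botta, Foster and Rimányi [BFR] and concerns finite type $A$: for bow varieties, the geometric order is the order on $(0,1)$-matrices generated by $2\times2$ interchanges.

In this paper we describe the geometric order in affine type $A$ and prove Gordon's expectation in a sharp form. In the integer case we extend the adjacency argument of Guilhot and Jacon [GJ]. They identified Geck's order on the Lusztig families of type $B$ by showing that adjacent symbols differ by an elementary move, and then inducing both symbols from a common smaller one. Here the move displaces a rim hook, and is realised by extension of quiver representations. Section 2 contains the definitions and statements. Section 3 studies adjacency, first for fixed points and then for symbols with any number of rows. The proofs are completed in Section 4.

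## 2. Ordering fixed points

### 2.1. Symbols and moves

For a partition $\lambda$, let $\beta(\lambda)=\{\lambda_x-x\mid x\ge1\}$, and let $d_c(\lambda)$ be the number of its boxes of content $c$. Then

$$d_c(\lambda)-d_{c+1}(\lambda)=1_{\beta(\lambda)}(c)-1_{c<0}. \tag{1}$$

Adding a rim hook with contents $u+1,\dots,u+k$ amounts to replacing $u\in\beta(\lambda)$ by $u+k\notin\beta(\lambda)$.

Fix integers $r,e\ge1$, residues $s_1,\dots,s_r\in\mathbb Z/e$ and charges $m=(m_1,\dots,m_r)\in\mathbb R^r$. We call $m$ *generic* if $m_i-m_j\notin\mathbb Z$ for $i\ne j$. Let $\lambda=(\lambda^1,\dots,\lambda^r)$ be an $r$-partition. A box of content $c$ in $\lambda^i$ has *residue* $c+s_i$ and *degree* $c+m_i$. We write $\|\lambda\|$ for the sum of the degrees of all boxes. The *symbol* of $\lambda$ has rows $\beta(\lambda^i)+m_i$.

**Definition 2.1.** There is a *move* of length $k$ from $\lambda$ to $\mu$ if the following hold.

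- Both are obtained from the same $r$-partition $\nu$ by adding a rim hook of length $k$.
- The boxes of smallest content in the two hooks have the same residue.
- $\|\mu\|<\|\lambda\|$.

We write $\mu\preceq\lambda$ if a sequence of moves leads from $\lambda$ to $\mu$. When $e=1$ the condition on residues is empty, and we write $\preceq_m$.

**Example 2.2.** Let $r=e=1$. Two partitions of $n$ satisfy $\mu\unlhd\lambda$ if and only if $\sum_{c\ge h}d_c(\mu)\le\sum_{c\ge h}d_c(\lambda)$ for all $h$. Hence moves go down in the dominance order. Adjacent partitions differ by one box [Mac, I.1.16]. So $\preceq$ is the dominance order, and it is generated by the moves of length $1$. ■

### 2.2. The geometric order

Let $V=\bigoplus_{a\in\mathbb Z/e}V_{(a)}$ be a finite-dimensional space graded by residues. Let $W$ have a basis $w_1,\dots,w_r$, with $w_i$ of residue $s_i$. Consider endomorphisms $X,Y$ of $V$ of residues $1,-1$, and residue-preserving maps $I:W\to V$ and $J:V\to W$, such that

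$$XY-YX+IJ=\zeta .$$

Here $\zeta\in\mathbb C^e$ acts on $V_{(a)}$ by the scalar $\zeta_a$. Such a quadruple is *stable* if $I(W)$ generates $V$ under $X$ and $Y$.

The isomorphism classes of stable quadruples form a variety $\widetilde{\mathcal M}$, with a smooth map $\pi:\widetilde{\mathcal M}\to\mathbb C^e$ whose fibres are symplectic, of dimension $2\delta$ say. It is projective over an affine variety, and $\det V$ is ample [N1]. The fibre $\mathcal M=\pi^{-1}(0)$ is the *cyclic quiver variety*. For $e=1$ it is a Gieseker space.

A torus $T$ acts on every fibre, preserving its symplectic form, by $(X,Y)\mapsto(tX,t^{-1}Y)$ and by rescaling the $w_i$. Assume that $m$ is generic and rational. After clearing denominators, the degrees $1,-1,m_i$ for $X,Y,w_i$ define a one-parameter subgroup $\sigma$ of $T$.

The $\sigma$-fixed points of $\mathcal M$ are labelled by the $r$-partitions having $\dim V_{(a)}$ boxes of residue $a$, for each $a$. The fixed locus of $\widetilde{\mathcal M}$ is smooth over $\mathbb C^e$, and rescaling $X,Y,J$ contracts it onto its finite fibre over $0$. It is therefore a disjoint union of sections $q_\lambda:\mathbb C^e\to\widetilde{\mathcal M}$. At $q_\lambda(\zeta)$ the quadruple is a direct sum of $r$ graded quadruples, and the $i$-th has dimension $d_c(\lambda^i)$ in degree $c+m_i$.

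At any point of $\widetilde{\mathcal M}$, let $V^{\ge h}$ be the span of those words in $X,Y$ applied to the $I(w_i)$ whose degree is at least $h$. Define $V^{\le h}$ and $V^{<h}$ similarly. A limit of $\sigma(t)x$ is the associated graded of $x$ for some filtration, and stability of the limit forces this to be one of the filtrations just defined. We orient $\sigma$ so that $t\to0$ corresponds to $V^{\ge h}$, and $t\to\infty$ to $V^{\le h}$.

Let $\mathcal A_\lambda$ be the set of points whose limit at $0$ lies on $q_\lambda$. By the Białynicki-Birula theorem it is locally closed, and is an affine bundle of rank $\delta$ over $\mathbb C^e$. In particular it is an affine variety. The union of all the $\mathcal A_\lambda$ is closed, since $\widetilde{\mathcal M}$ is proper over an affine variety.

**Definition 2.3.** The *geometric order* $\le_{\rm geo}$ is the transitive closure of the relation "$q_\mu(0)$ lies in the closure of $\mathcal A_\lambda\cap\mathcal M$".

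Our main result is the following.

**Theorem 2.4.** *For all $r$ and $e$, all residues and all generic rational charges,*
$$\mu\le_{\rm geo}\lambda\iff\mu\preceq\lambda .$$

### 2.3. Type $G(\ell,1,n)$

Take $r=1$ and $e=\ell$. The fixed points are then the partitions with a given $\ell$-core and a given weight $n$. We pass to $\ell$-quotients. The elements of the $\beta$-set congruent to $a$ are the numbers $\ell(x+m_a)$ with $x\in\beta(\lambda^a)$, where $m_a\in a/\ell+\mathbb Z$ is determined by the core.

A move replaces two entries $u+k,u'$ by $u,u'+k$, where $u'<u$ and $u'\equiv u \pmod \ell$. Read it as $u+k\mapsto u'+k$ and $u'\mapsto u$. It is then a move of length $(u-u')/\ell$ on the quotient, and every move on the quotient arises in this way. So $\preceq$ becomes the order $\preceq_m$ on $\ell$-partitions of $n$. Up to permuting and translating the charges, every generic $m$ lies in the alcove of such a point.

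Gordon attaches a variety $\mathcal N_m$ to each $m\in\mathbb Q^\ell$. We use two facts about it; see [Go, GM, Ma] and [Li, §4].

- For generic $m$, it is equivariantly isomorphic to the variety $\mathcal M$ just described.
- For arbitrary $m$ and generic $m'$ close to $m$, there is an equivariant projective surjection $\mathcal N_{m'}\to\mathcal N_m$. The fixed points of $\mathcal N_m$ are the *families*, that is, the classes of $\ell$-partitions having the same multiset of degrees.

Thus Theorem 2.4 gives the same poset for $\mathcal N_m$ and for the Gieseker space of rank $\ell$ with charges $m$.

In the *integer case* $m\in\mathbb Z^\ell$, choose $N$ large and use the finite symbol with rows
$$\{\lambda^i_x-x+m_i+N\mid 1\le x\le m_i+N\}.$$
Let $\kappa(\lambda)$ be the sequence of all its entries, in decreasing order. By (1), the families are the fibres of $\kappa$.

**Theorem 2.5.** *Let $m\in\mathbb Q^\ell$. The geometric order on the families is generated by the moves. If $m\in\mathbb Z^\ell$, the family of $\mu$ lies below that of $\lambda$ if and only if $\kappa(\mu)\unlhd\kappa(\lambda)$.*

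For $\ell=2$ and $m=(b,0)$ with $b\in\mathbb N$, the geometric order is therefore Geck's order on Lusztig families, by [GJ]. For $b=1$ it is the Kazhdan–Lusztig order, by [Ge].

For generic charges, counting boxes of degree at least $h$ does not suffice.

**Example 2.6.** Let $m=(3+3\epsilon,\,1+2\epsilon,\,1+\epsilon,\,3)$ with $\epsilon>0$ small, and let
$$\lambda=\big((1^3),(1),(2),\emptyset\big),\qquad \mu=\big(\emptyset,(2),(1),(1^3)\big).$$
Their degrees are
$$\lambda:\ 3+3\epsilon,\ 2+3\epsilon,\ 2+\epsilon,\ 1+3\epsilon,\ 1+2\epsilon,\ 1+\epsilon;\qquad \mu:\ 3,\ 2+2\epsilon,\ 2,\ 1+2\epsilon,\ 1+\epsilon,\ 1 .$$
So $\lambda$ dominates $\mu$ box by box.

Moves never raise the integer parts of the degrees, and $\lambda,\mu$ have the same integer parts. Hence every move in a chain from $\lambda$ to $\mu$ must preserve them. The rows of the symbol of $\lambda$ at $\epsilon=0$ are $\{3,2,1\},\{1\},\{2\},\{2,1,0\}$, and the only such move from $\lambda$ exchanges $3$ and $0$. It gives $(\emptyset,(1),(2),(1^3))$, whose second degree $2+\epsilon$ is smaller than that of $\mu$. So $\mu\not\le_{\rm geo}\lambda$.

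This reflects the difference between the two Bruhat orders on $(0,1)$-matrices found in [BD]. We extracted the example from one in [CLW]. ■

Finally, consider the rational Cherednik algebra of $G(\ell,1,n)$, with standard modules $\Delta(\lambda)$ and simple quotients $L(\lambda)$ [GGOR]. Let $c_\lambda$ be the eigenvalue of the Euler element on the lowest weight space $E^\lambda$ of $\Delta(\lambda)$. As in [Go], the real parameters which are non-zero on the transpositions can be written as pairs $(t,m)$ with $t\neq 0$, in such a way that
$$c_\lambda=\text{const}-t\,\|\lambda\| .$$

**Theorem 2.7.** *Let $m\in\mathbb R^\ell$. Then $\preceq_m$ is the transitive closure of the relation*
$$[\Delta(\lambda):L(\mu)]\ne0\ \text{ at the parameter }(t,m)\text{ for some }t>0 .$$

For $t<0$ the same proof gives the opposite order. By BGG reciprocity and Theorem 2.4, for generic $m$ category $\mathcal O$ is a highest weight category for the geometric order. No order with fewer relations works along the whole ray.

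## 3. On the adjacency of fixed points and symbols

### 3.1. Orbits

A non-trivial $\sigma$-orbit *goes from $\lambda$ to $\mu$ over $\zeta$* if its limits at $0$ and $\infty$ are $q_\lambda(\zeta)$ and $q_\mu(\zeta)$.

**Lemma 3.1.** *Suppose the orbit of $x$ goes from $\lambda$ to $\mu$. Let $p$ be an idempotent endomorphism of $V$ preserving both filtrations of $x$. Then, for every $h$, the part of the image of $p$ in degrees $\ge h$ is at least as large at $q_\lambda(\zeta)$ as at $q_\mu(\zeta)$. The two dimensions agree for $h\ll0$. Moreover $\|\mu\|<\|\lambda\|$.*

*Proof.* Stability gives $pV=pV^{\ge h}+pV^{<h}$. Hence $\dim pV^{\ge h}\ge\dim pV-\dim pV^{<h}$, which is the first assertion. The second is clear. Taking $p=1$ gives $\|\mu\|\le\|\lambda\|$. The inequality is strict because $\det V$ has non-zero degree on the closure of the orbit. ∎

**Lemma 3.2.** *Let $Z$ be a closed irreducible $\sigma$-stable subvariety of $\widetilde{\mathcal M}$ in which $Z\cap\mathcal A_\lambda$ is dense. If $q_\mu(\zeta)\in Z$, then a chain of orbits over $\zeta$ goes from $\lambda$ to $\mu$.*

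*Proof.* Assume $\mu\ne\lambda$. Let $U=\operatorname{Spec}R$ be a stable affine neighbourhood of $q_\mu(\zeta)$ in $Z$ which misses the section $q_\lambda$. Grade $R$ so that $f(\sigma(t)x)=t^kf(x)$ for $f\in R_k$. A general point of $U$ has no limit in $U$ at $0$. So $R_{-k}\ne0$ for infinitely many $k>0$.

Let $\mathfrak m\subset R_0$ be the ideal of $q_\mu(\zeta)$. Each $R_{-k}$ is finitely generated and torsion-free over $R_0$, so $R_{-k}\ne\mathfrak mR_{-k}$ for these $k$. Hence some function of negative degree is non-zero at some point $x$ of $\operatorname{Spec}R/\mathfrak mR$. The only closed orbit of this fibre is $q_\mu(\zeta)$. Therefore $\sigma(t)x\to q_\mu(\zeta)$ as $t\to\infty$.

Every point of $Z$ has a limit at $0$. For $x$ it is some $q_\nu(\zeta)\in Z$, and $\|\nu\|>\|\mu\|$. We repeat the argument with $\nu$ until we reach $\lambda$. ∎

In particular, $\le_{\rm geo}$ is generated by the orbits over $0$. We shall also use the following elementary fact.

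**Lemma 3.3.** *Let $P,Q,P',Q'\subset\mathbb Z$ satisfy $1_P+1_Q=1_{P'}+1_{Q'}$, where $P$ and $P'$ differ by a finite set. Suppose that $\sum_{u\ge h}(1_P-1_{P'})(u)\ge0$ for all $h$, with equality for $h\ll0$. Then $(P',Q')$ is obtained from $(P,Q)$ by repeatedly exchanging some $u\in P\setminus Q$ with some $u'\in Q\setminus P$, where $u'<u$.*

*Proof.* If $P\neq P'$, take $u=\max(P\setminus P')$ and $u'=\max(P'\setminus P)$. Then $u'<u$, $u\notin Q$ and $u'\in Q$. The partial sums are positive for $u'<h\le u$, so the hypotheses still hold after the exchange. ∎

### 3.2. A reduction to one wall

In this subsection $r=1$ and $s_1=m_1=0$. Define $\xi_c$ for $c\in\mathbb Z$ by $\xi_0=0$ and $\xi_c-\xi_{c-1}=\zeta_c$. The *walls* are the hyperplanes $\xi_u=\xi_{u+k}$ of $\mathbb C^e$, for $k>0$.

All the pairs $(u,k)$ with $e\mid k$ give the same wall. Every other wall determines $k$, and determines $u$ modulo $e$. Indeed, the coefficients of $\zeta_{u+1}+\dots+\zeta_{u+k}$ then take exactly two consecutive values, so two such forms are proportional only if they are equal.

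**Lemma 3.4.** *If $\zeta$ lies on at most one wall and an orbit goes from $\lambda$ to $\mu$ over $\zeta$, then $\mu\preceq\lambda$.*

*Proof.* At $q_\lambda(\zeta)$ write $V=\bigoplus_cV_c$ for the grading by content, and put $d_c=d_c(\lambda)$. Let $F_c(z)$ and $G_c(z)$ be the characteristic polynomials of $YX+\xi_c$ and $XY+\xi_{c-1}$ on $V_c$. The defining equation gives $F_c=G_c$ for $c\ne0$. Comparing $YX$ on $V_c$ with $XY$ on $V_{c+1}$ gives $G_{c+1}=(z-\xi_c)^{d_{c+1}-d_c}F_c$. Therefore

$$F_c=\prod_{u\ge c}(z-\xi_u)^{d_u-d_{u+1}}\quad(c\ge0),\qquad G_c=\prod_{u<c}(z-\xi_u)^{d_{u+1}-d_u}\quad(c\le0). \tag{2}$$

The function $F_0/G_0$ is the quotient of the characteristic polynomials of $YX$ and $XY-\zeta_0$ on $V_{(0)}$. These polynomials are constant along the orbit. Put $\gamma=1_{\beta(\lambda)}-1_{\beta(\mu)}$. By (1) and (2),

$$\sum_{u:\ \xi_u=\xi}\gamma(u)=0\qquad\text{for all }\xi\in\mathbb C. \tag{3}$$

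By (2) and (3), the multiplicity of the eigenvalue $0$ of $YX$ on $V_c$ at $q_\lambda(\zeta)$ exceeds that at $q_\mu(\zeta)$ by
$$K(c)=\sum_{u\ge c,\ \xi_u=\xi_c}\gamma(u).$$
Apply Lemma 3.1 to the projection onto the generalised kernel of $YX$ in $V_{(a)}$. For all $a$ and $h$ we obtain

$$\sum_{c\ge h,\ c\equiv a}K(c)\ge0,\quad\text{with equality for }h\ll0. \tag{4}$$

If $\zeta$ lies on no wall, then (3) forces $\lambda=\mu$, which is impossible. Two cases remain.

**Case 1: $\xi_u=\xi_{u'}$ exactly when $u\equiv u'\pmod e$.** Then $K(c)$ is the difference between the lengths of corresponding diagonals in the $e$-quotients of $\lambda$ and $\mu$. By (4), each component of the quotient of $\lambda$ has the same size as that of $\mu$ and dominates it. By Example 2.2, a chain of moves of length $e$ leads from $\lambda$ to $\mu$.

**Case 2: the only coincidences are $\xi_u=\xi_{u+k}$ for $u\equiv a$, where $e\nmid k$.** Put
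$$P=\{u\equiv a\mid u+k\in\beta(\lambda)\},\qquad Q=\{u\equiv a\mid u\in\beta(\lambda)\},$$
and define $P',Q'$ likewise for $\mu$. By (3), the two $\beta$-sets agree outside the classes of $a$ and $a+k$, and $1_P+1_Q=1_{P'}+1_{Q'}$. For $u\equiv a$ we have $K(u+k)=\gamma(u+k)$. So (4), for the residue $a+k$, is the remaining hypothesis of Lemma 3.3. Each exchange given by that lemma replaces $u+k,u'$ by $u,u'+k$, with $u'<u$ and $u'\equiv u$. This is a move. ∎

Studying attracting sets by deforming to the walls is an idea from the theory of stable envelopes [MO]. We need only the following dimension count.

**Proposition 3.5.** *Let $r=1$. If $q_\mu(0)\in\overline{\mathcal A_\lambda}$, then $\mu\preceq\lambda$.*

*Proof.* We use induction on $\|\lambda\|$, and may assume $\mu\ne\lambda$. Put $Z=\overline{\mathcal A_\lambda}$, which has dimension $\delta+e$. The open subset $\mathcal A_\lambda$ is affine, so its complement in $Z$ has pure codimension one [EGA, IV.21.12.7]. Let $Z'$ be a component of this complement containing $q_\mu(0)$. Then $Z'\cap\mathcal A_\nu$ is dense in $Z'$ for some $\nu\ne\lambda$.

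The fibres of $\mathcal A_\nu$ have dimension $\delta$. So the constructible set $\pi(Z'\cap\mathcal A_\nu)$ has dimension at least $e-1$. There are only countably many walls, so this set contains a point $\zeta$ lying on at most one of them. Since $Z'$ is closed and $\sigma$-stable, it contains $q_\nu(\zeta)$. Lemmas 3.2 and 3.4 give $\nu\preceq\lambda$, and in particular $\|\nu\|<\|\lambda\|$.

Finally $q_\mu(0)\in Z'\subset\overline{\mathcal A_\nu}$, so $\mu\preceq\nu$ by induction. ∎

### 3.3. Adjacency of two fixed points

We return to arbitrary $r$.

**Theorem 3.6.** *If $\mu\le_{\rm geo}\lambda$, then $\mu\preceq\lambda$.*

*Proof.* We may assume that the orbit of some $x\in\mathcal M$ goes from $\lambda$ to $\mu$. The closure of $Tx$ lies in a fibre of the map to the affine variety, so it is a projective toric variety. The points $q_\lambda(0)$ and $q_\mu(0)$ correspond to the two $\sigma$-extreme vertices of its polytope, and these are joined by a $\sigma$-monotone path of edges. Hence we may assume that $Tx$ is one-dimensional.

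Write $\tau,\alpha_1,\dots,\alpha_r$ for the $T$-weights of $X,w_1,\dots,w_r$. The point $x$ is fixed by the kernel of a primitive character $\chi$ of $T$. So $V$ is graded by the character lattice of $T$ modulo $\mathbb Z\chi$.

**Case 1: $\pm\chi$ is not of the form $\alpha_i-\alpha_j-k\tau$ with $i\ne j$.** The classes $\alpha_i+\mathbb Z\tau$ remain disjoint modulo $\chi$. Hence $x$ is a direct sum of $r$ quadruples with one framing vector each. We apply Proposition 3.5 to each summand.

**Case 2: $\pm\chi=\alpha_i-\alpha_j-k\tau$.** The summands indexed by $l\ne i,j$ split off and are graded by content, so $\lambda^l=\mu^l$. The remaining summand $U=\bigoplus_c U_c$ is $\mathbb Z$-graded, with $w_i$ in degree $k$ and $w_j$ in degree $0$. We have $s_i-k\equiv s_j$, since otherwise the residues would split $U$ further and $x$ would be fixed.

After exchanging $i$ and $j$ if necessary, we may assume $m_i-k>m_j$. Lemma 3.1, applied to the projection onto $U_c$, gives
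$$d_{c-k}(\lambda^i)+d_c(\lambda^j)=d_{c-k}(\mu^i)+d_c(\mu^j),\qquad d_{c-k}(\lambda^i)\ge d_{c-k}(\mu^i).$$
By (1), Lemma 3.3 applies to $P=\beta(\lambda^i)+k$ and $Q=\beta(\lambda^j)$. Each exchange transfers a rim hook from component $i$ to component $j$. It keeps the residues and lowers the degrees by $m_i-k-m_j$, so it is a move. ∎

### 3.4. Adjacency of two symbols in the integer case

Let $m\in\mathbb Z^\ell$. For $\ell=2$, the fact that adjacent sequences $\kappa$ differ by one box is the adjacency theorem of [GJ].

**Theorem 3.7.** *Suppose that $\kappa(\mu)\lhd\kappa(\lambda)$ are adjacent among the sequences attached to $\ell$-partitions of $n$. Then there is a move of length $1$ from some member of the family of $\lambda$ to some member of the family of $\mu$.*

*Proof.* Regard a finite symbol $A$ as a $(0,1)$-matrix, and let $A_h$ be the set of rows containing the entry $h$. Exchanging two entries between two rows does not change the family.

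Choose symbols $A$ and $B$ in the families of $\lambda$ and $\mu$ which differ in as few cells as possible. We claim that for each $h$, one of $A_h,B_h$ contains the other. Suppose instead that $i\in A_h\setminus B_h$ and $j\in B_h\setminus A_h$. Let $a(z)$ and $b(z)$ be the value of row $j$ minus that of row $i$ in column $z$, in $A$ and in $B$. These functions have the same sum, and $a(h)<b(h)$. So $a(z)>b(z)$ for some $z$, which means that $a(z)=1$ or $b(z)=-1$. Exchanging $h$ and $z$ between rows $i$ and $j$, in $A$ or in $B$ respectively, reduces the number of differing cells. This proves the claim.

Put
$$\gamma(h)=|A_h|-|B_h|,\qquad D(h)=\sum_x(\kappa(\lambda)_x-h)_+-\sum_x(\kappa(\mu)_x-h)_+ .$$
Then $D$ has finite support, dominance means $D\ge0$, and $\gamma(h)=D(h-1)-2D(h)+D(h+1)$.

Let $j$ be a longest row among those in which $A$ and $B$ differ. Choose $y$ with $j\in B_y\setminus A_y$. By the claim $\gamma(y)<0$, so $D(y)>0$. Let $p<y<q$ be the nearest zeros of $D$. Then
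$$\gamma(p)>0,\qquad\gamma(q)>0,\qquad\sum_{p<h<q}\gamma(h)\le-2 .$$

We shall use the following observation.

$(*)$ *It suffices to find distinct cells $(j_1,y_1),(j_2,y_2)$ with $p<y_1\le y_2<q$ such that either*
$$j_1\in A_p\setminus A_{y_1}\ \text{ and }\ j_2\in A_q\setminus A_{y_2},\qquad\textit{or}\qquad j_1\in B_{y_1}\setminus B_p\ \text{ and }\ j_2\in B_{y_2}\setminus B_q .$$

Indeed, in the first case we can raise by $1$ an entry $x\in[p,y_1)$ of row $j_1$, and lower by $1$ an entry $z\in(y_2,q]$ of row $j_2$. The two changes are compatible because the cells are distinct. This move subtracts from $D$ the indicator function of the open interval $(x,z)$, so $D$ remains non-negative. By adjacency, the result lies in the family of $\mu$. The second case is the same, moving up from $B$. The observation applies to any symbols in the two families.

Set $L_A=A_p\setminus A_y$, $R_A=A_q\setminus A_y$, $L_B=B_y\setminus B_p$ and $R_B=B_y\setminus B_q$. Then
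$$|L_A|+|L_B|\ge\gamma(p)-\gamma(y)\ge2,\qquad |R_A|+|R_B|\ge\gamma(q)-\gamma(y)\ge2. \tag{5}$$
Assume that $(*)$ cannot be satisfied with $y_1=y_2=y$.

**Case 1: none of the four sets is empty.** They are then all singletons, and (5) gives $\gamma(y)=-1$. So $\gamma(y')<0$ for some other $y'$ between $p$ and $q$. By symmetry, assume $y'<y$. The first inequality of (5), applied to $y'$, shows that $A_p\setminus A_{y'}$ or $B_{y'}\setminus B_p$ is non-empty. Together with $R_A$ or $R_B$, this gives $(*)$.

**Case 2: one of the four sets is empty.** By (5) and our assumption, either $L_A=R_B=\emptyset$ or $R_A=L_B=\emptyset$. By symmetry, assume the former. Then
$$|A_q|>|B_q|\ge|B_y|>|A_y| .$$
Also $j\notin A_p$, because $A_p\subset A_y$.

Choose $i\in A_p\setminus B_p$. Row $i$ is not longer than row $j$. So in $A$, row $j$ has an entry $z$ missing from row $i$, and $z\ne y$. Exchange $p$ and $z$ between these rows. The new symbol $A'$ satisfies $j\in A'_p\setminus A'_y$ and $|A'_q\setminus A'_y|\ge2$. This gives $(*)$ for $A'$. ∎

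## 4. Proof of the main results

### 4.1. Realising a move

We construct both ends of a move from a common smaller object, which resembles a step in [GJ]. The complex used below is the standard one from Nakajima's Hecke correspondences [N1].

**Proposition 4.1.** *If there is a move from $\lambda$ to $\mu$, then $\mu\le_{\rm geo}\lambda$.*

*Proof.* Let $\nu$ and $k$ be as in Definition 2.1. We first reduce to the case where $e\nmid k$ or $k=e$.

- Suppose the two hooks lie in one component and $e\mid k$. The move then takes place inside one component of its $e$-quotient. By Example 2.2 it is a composite of moves of length $e$.
- Suppose they lie in different components. Replace $e$ by a multiple $e'>k$, and lift the $s_i$ so that the two hooks still have the same residues. The resulting variety is a closed $T$-stable subvariety of $\mathcal M$ containing both fixed points.

Let $c+1,\dots,c+k$ be consecutive integers representing the residues of the hooks. Define the $\xi_u$ as in §3.2. By our reduction, we can choose $\zeta$ with $\xi_{c+k}=\xi_c$ and $\xi_u\ne\xi_c$ for $c<u<c+k$.

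Let $S$ have basis $v_{c+1},\dots,v_{c+k}$, with
$$Xv_u=v_{u+1},\qquad Yv_{u+1}=(\xi_c-\xi_u)v_u,\qquad v_c=v_{c+k+1}=0 .$$
Then $XY-YX=\zeta$ on $S$. Every non-zero submodule contains $v_{c+k}$, and this vector generates $S$. So $S$ is simple.

Let $N$ be the quadruple $q_\nu(\zeta)$. Its extensions by the submodule $S$ are classified by the middle cohomology $H$ of the complex
$$\operatorname{Hom}_0(N,S)\to\operatorname{Hom}_1(N,S)\oplus\operatorname{Hom}_{-1}(N,S)\oplus\operatorname{Hom}_0(W,S)\to\operatorname{Hom}_0(N,S).$$
The subscripts denote residues. The first map changes the splitting, and the second is the off-diagonal block of the defining equation.

Every non-split extension is stable. Indeed, the submodule generated by $I(W)$ surjects onto $N$. Since $S$ is simple, this submodule either contains $S$ or splits the extension. We thus obtain a $\sigma$-equivariant morphism $\mathbb P(H)\to\pi^{-1}(\zeta)$.

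The complex is a direct sum of pieces, one for each way of placing $S$ on the contents $u+1,\dots,u+k$ of a component $i$ compatibly with residues. Put $d_x=d_x(\nu^i)$. By (1), the dimension of the middle term of this piece minus those of the two outer terms is
$$\sum_{x=u+1}^{u+k}\big(d_{x-1}+d_{x+1}-2d_x+1_{x=0}\big)=1_{\beta(\nu^i)}(u)-1_{\beta(\nu^i)}(u+k).$$
This equals $1$ for each of our two hooks. So the two corresponding pieces contain non-zero classes $\eta,\eta'\in H$, and these have different $\sigma$-weights.

The extensions defined by $\eta$ and $\eta'$ are stable and graded like $\lambda$ and $\mu$. They are therefore $q_\lambda(\zeta)$ and $q_\mu(\zeta)$. The line through $\eta$ and $\eta'$ gives an orbit joining these two points. By Lemma 3.1 it goes from $\lambda$ to $\mu$.

Hence $q_\mu(\zeta)\in\overline{\mathcal A_\lambda}$. The same holds for every non-zero multiple of $\zeta$, and so $q_\mu(0)\in\overline{\mathcal A_\lambda}$. Lemma 3.2 now gives a chain of orbits over $0$. ∎

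### 4.2. Proof of Theorems 2.4 and 2.5

Theorem 2.4 is the conjunction of Theorem 3.6 and Proposition 4.1.

We turn to Theorem 2.5. The proof of Lemma 3.2 applies to each irreducible component of the closure of an attracting set in $\mathcal N_m$. So the geometric order on $\mathcal N_m$ is generated by the orbits having both limits. By properness, such an orbit lifts to one in $\mathcal N_{m'}$. Conversely, an orbit in $\mathcal N_{m'}$ maps to an orbit or to a point.

For $m'$ close enough to $m$, every move for $m$ is a move for $m'$. Every other move for $m'$ stays inside a family. The first assertion now follows from Theorem 2.4.

Suppose $m\in\mathbb Z^\ell$. A move replaces two entries of the symbol by two entries lying strictly between them and having the same sum. It therefore lowers $\kappa$ in the dominance order. Conversely, adjacent families are joined by a move, by Theorem 3.7. ∎

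### 4.3. Proof of Theorem 2.7

We use a Jantzen sum formula, in the spirit of the one of James and Mathas [JM] for cyclotomic $q$-Schur algebras. We derive it from the Koszul homotopy of Dunkl and Opdam [DO].

Let $\mathfrak h=\mathbb C^n$, and let $\psi_d$ be the class function $w\mapsto\operatorname{tr}(w^d,\mathfrak h^*)$ on $G(\ell,1,n)$. If $d=c_\mu-c_\lambda$ is a positive integer, put
$$n_{\lambda\mu}=\langle\psi_d\,\chi^\lambda,\chi^\mu\rangle ,$$
where $\chi^\lambda$ is the character of $E^\lambda$. Otherwise put $n_{\lambda\mu}=0$.

**Lemma 4.2.** *At a fixed parameter, the relations $[\Delta(\lambda):L(\mu)]\ne0$ and $n_{\lambda\mu}\ne0$ generate the same partial order.*

*Proof.* Work over $R=\mathbb C[[\epsilon]]$, and multiply the parameter by $1+\epsilon$. The canonical map from $\Delta_R(\lambda)$ to the costandard module $\nabla_R(\lambda)$ is injective. Its cokernel $C$ has finite length in each degree. The character of $C$ is that of the sum of the positive terms of the Jantzen filtration of $\Delta(\lambda)$, and the first of these terms is the radical. We claim that
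$$\operatorname{ch}C=\sum_\mu n_{\lambda\mu}\operatorname{ch}\Delta(\mu). \tag{6}$$

For a module $M$, consider the Koszul complex $K(M)=M\otimes\Lambda^\bullet\mathfrak h^*$, with differential $\partial=\sum y_i\otimes(x_i\wedge\,\cdot\,)$. Let $K^\bullet$ be the $E^\mu$-multiplicity space of the part of total degree $d>0$ of $K(\Delta_R(\lambda))$. The operator $\partial'=\sum x_i\otimes\iota_{y_i}$ is an exact differential on $K^\bullet$. The commutation relations of the Cherednik algebra give
$$\partial\partial'+\partial'\partial=a,\qquad\text{where } a=d-(1+\epsilon)(c_\mu-c_\lambda)\ne0 .$$

Let $Z^j=\ker\partial'\subset K^j$. The subcomplex $Z^j\oplus\partial Z^{j-1}$ is acyclic, and $\partial'$ identifies the quotient with $Z^{j-1}/aZ^{j-1}$. Since $\operatorname{rk}K^j=\operatorname{rk}Z^j+\operatorname{rk}Z^{j-1}$, we obtain
$$\sum_j(-1)^j\operatorname{length}H^j(K^\bullet)=\operatorname{val}(a)\sum_j(-1)^jj\operatorname{rk}K^j=-\operatorname{val}(a)\,\langle\psi_d\,\chi^\lambda,\chi^\mu\rangle .$$
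The last equality comes from the identity $z\frac{d}{dz}\log\det(1-zw)=-\sum_{d>0}\psi_d(w)z^d$ on $\mathfrak h^*$. The valuation of $a$ is $1$ if $d=c_\mu-c_\lambda$, and $0$ otherwise.

The complex $K(\nabla_R(\lambda))$ is exact in positive total degree. So the corresponding Euler characteristic for $K(C)$ is the negative of the one above. The full Euler characteristic of $K(C)$ is also $\operatorname{ch}C\cdot\det(1-zw)$. This proves (6).

Suppose that $L(\mu)$ occurs in the radical of $\Delta(\lambda)$. By (6), it occurs in some $\Delta(\nu)$ with $n_{\lambda\nu}\ne0$. Induction on $c_\mu-c_\lambda$ gives a chain of non-zero coefficients $n$ from $\lambda$ to $\mu$.

Conversely, $\operatorname{ch}C$ is a sum of characters of composition factors of $\Delta(\lambda)$. Inverting the decomposition matrix writes each of these in terms of standard modules lying below $\lambda$ in the order generated by the decomposition numbers. So $n_{\lambda\mu}\ne0$ places $\mu$ below $\lambda$ in that order. ∎

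A cycle of $w$ of length $k$, whose entries on $\mathfrak h^*$ have product $\omega$, contributes $k\,\omega^{d/k}$ to $\psi_d(w)$ if $k\mid d$, and $0$ otherwise. We apply the Murnaghan–Nakayama rule for wreath products [Mac, I, Appendix B]. It shows that $\langle\psi_d\,\chi^\lambda,\chi^\mu\rangle$ is a signed count of the following ways of passing from $\lambda$ to $\mu$: choose $k\mid d$, remove a rim hook of length $k$ from a component $i$, and add one of length $k$ to the component $i\pm d/k$ modulo $\ell$. The sign $\pm$ is fixed by the labelling of the characters.

Let $t>0$ and $n_{\lambda\mu}\ne0$. Then $\|\mu\|<\|\lambda\|$, so there is a move from $\lambda$ to $\mu$. By Lemma 4.2, every non-zero decomposition number gives a relation of $\preceq_m$.

For the converse, Example 2.2 shows that two kinds of moves generate $\preceq_m$. Let $\rho>0$ be the amount by which the move lowers the degrees in the hook, so that $c_\mu-c_\lambda=tk\rho$.

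**Case 1: a move between two different components.** The pair $(\lambda,\mu)$ determines both hooks. Choose $t$ so that $t\rho$ is a positive integer in the required class modulo $\ell$. Then $n_{\lambda\mu}=\pm1$.

**Case 2: a move of length $1$ inside one component.** Here $\rho$ is an integer and $\rho\ge2$. The only other description of the pair $(\lambda,\mu)$ by rim hooks has length $\rho$. Take $t=\ell/\rho$, so that $d=\ell$. The second description does not contribute, because $\ell/\rho$ is not a multiple of $\ell$. Hence $n_{\lambda\mu}=1$.

In both cases Lemma 4.2 gives a chain of non-zero decomposition numbers from $\lambda$ to $\mu$. ∎

**Remark 4.3.** Theorem 2.4 describes the order generated by the closure relations. It does not say which fixed points lie in the closure of a single attracting set. We have also not classified the generic charges for which $\preceq_m$ agrees with the box-by-box comparison of Example 2.6.
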